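# Exact Detection of Recursive Backdoors for SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong recursive backdoor simplifies a CNF formula by branching on variables and treating the resulting components separately. For the base class $\mathscr C_0$ of formulas without variables, Mählmann, Siebertz and Vigny approximate a backdoor of depth $k$ by one of depth $2^{O(k)}$, and thereby solve SAT in time $2^{2^{O(k)}}\cdot|\varphi|$.

We compute a backdoor of minimum depth, and solve SAT, in time $2^{O(k^2)}\cdot|\varphi|$. For computing the depth, the exponent $k^2$ is optimal under the $k\times k$ Clique Hypothesis, and for the base class of Horn formulas the problem is W[1]-hard. The algorithm rests on a tight bound of $2^{O(k)}$ on the number of variables in minimal obstructions. As a special case, this bound answers a question of Chen et al. on obstructions for treedepth.

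## 1 Introduction

Although the satisfiability problem (SAT) is NP-complete, many large instances become easy once a few well-chosen variables are assigned. Williams et al. [13] formalized this with the notion of a *backdoor* to a tractable class, and Nishimura et al. [9] began the study of backdoor detection in parameterized complexity.

The size of a backdoor ignores that an assignment may break a formula into independent parts. Mählmann, Siebertz and Vigny [7] therefore introduced *strong recursive backdoors*, which branch in each component separately and are measured by their depth. Their main theorem concerns the class $\mathscr C_0$. In time $2^{2^{O(k)}}\cdot|\varphi|$, their algorithm either finds a backdoor of depth $2^{O(k)}$, and hence decides satisfiability, or concludes that the depth exceeds $k$.

Dreier, Ordyniak and Szeider [3] extended this approach to Horn, dual Horn and 2CNF formulas, where they find backdoors of depth $2^{2^{O(k)}}$. Both algorithms are approximations. To our knowledge, the parameterized complexity of computing the depth exactly was open for all of these classes, and the doubly exponential running time for $\mathscr C_0$ had not been improved.

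Recursive backdoor depth to $\mathscr C_0$ generalizes the treedepth of graphs, which can be computed in time $2^{O(k^2)}\cdot n$ [11]. Dvořák et al. [4] bounded the size of minimal obstructions for treedepth $k$ by $2^{2^{k-1}}$. Chen et al. [1] improved this to $k^{O(k)}$ and asked whether $2^{O(k)}$ holds.

In this paper we show that a strong recursive backdoor of depth at most $k$ to $\mathscr C_0$ can be found, if one exists, in time $2^{O(k^2)}\cdot|\varphi|$ (Theorem 5.9). SAT can then be solved within the same bound. The main step is that a connected formula of depth $k$ has at most $2^{15k}$ variables whose removal, together with their clauses, lowers the depth (Theorem 5.6). This also answers the question of Chen et al.

We then show that the detection algorithm is best possible in two respects (Theorems 6.2 and 6.3). A running time of $2^{o(k^2)}\cdot|\varphi|^{O(1)}$ would refute the $k\times k$ Clique Hypothesis, and exact detection to Horn formulas is W[1]-hard. These lower bounds concern detection only. We do not settle whether SAT itself can be solved in time $2^{O(k)}\cdot|\varphi|^{O(1)}$.

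Sections 2 and 3 contain the definitions and basic facts. Section 4 outlines the argument, Section 5 proves the upper bounds, and Section 6 proves the lower bounds. Two routine proofs are given in the appendix.

## 2 Preliminaries

**Formulas and Graphs.** We identify a CNF formula $\varphi$ with its incidence graph $G$. Its vertices are the variables and the clauses, and each occurrence of a variable in a clause is an edge with a polarity in $\{+,-\}$. No clause contains complementary literals. We allow isolated variables, empty clauses and repeated clauses. The *width* of a clause is its degree, and $|\varphi|=|G|$ is the number of vertices and edges.

The class $\mathscr C_0$ consists of the edgeless incidence graphs. A formula is *Horn* if each clause has at most one positive literal.

For a partial assignment $\sigma$ with domain $\mathrm{var}(\sigma)$, the graph $G[\sigma]$ arises by deleting $\mathrm{var}(\sigma)$ and all clauses satisfied by $\sigma$. We write $|\sigma|$ for $|\mathrm{var}(\sigma)|$, and $G[x_\star]$ if only $x\mapsto\star$ is assigned. Two assignments *agree* if they coincide on their common variables.

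We write $G^y$ for the graph obtained by deleting the variable $y$ and all clauses containing it. For a set $W$ of clauses, $G\langle W\rangle$ is the subgraph induced by $W$ and the variables occurring in $W$.

**Parameterized Complexity.** We refer to [2] for background and for the W[1]-hardness of Multicolored Clique. Since a refutation of the exponential time hypothesis has been announced [10], we do not use that hypothesis. Our tight bound uses the *$k\times k$ Clique Hypothesis* ([12], see also [6, 8]). It states that no deterministic algorithm decides in time $2^{o(q\log q)}$ whether a graph whose vertices form a $q\times q$ table has a clique with one vertex in each row.

## 3 Recursive Backdoors

**Definition 3.1 (Strong Recursive Backdoor Depth [7]).**

$$
\mathrm{srbd}_{\mathscr C}(G)=
\begin{cases}
0&\text{if }G\in\mathscr C,\\
1+\min_{x}\max_{\star}\ \mathrm{srbd}_{\mathscr C}(G[x_\star])&\text{if }G\notin\mathscr C\text{ is connected},\\
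\max\{\mathrm{srbd}_{\mathscr C}(H): H\text{ a component of }G\}&\text{otherwise.}
\end{cases}
$$

A *strong recursive backdoor* (SRB) is a tree recording a choice of variables in this recursion. We say that it *queries* these variables. Its depth is the largest number of queries on a branch. We abbreviate $d(G):=\mathrm{srbd}_{\mathscr C_0}(G)$.

For $\mathscr C_0$ and for Horn, a graph belongs to the class exactly if all its components do. Hence, for every graph $G$ and every variable $x$,

$$
\mathrm{srbd}_{\mathscr C}(G)\le 1+\max_\star\ \mathrm{srbd}_{\mathscr C}(G[x_\star]).\tag{1}
$$

**Lemma 3.2 (Width and Diameter [7, Lemmas 5.1 and 5.2]).** *If $d(G)\le k$, then every clause of $G$ has width at most $k$, and every component has diameter at most $4\cdot2^k-4$.*

**Pieces.** An induced subgraph $H$ of $G$ is a *piece* of $G$ if no variable outside $H$ occurs with both polarities in the clauses of $H$. The components of $G$ and the graphs $G[\sigma]$, $G^y$ and $G\langle W\rangle$ are pieces. A piece of a piece is a piece. If one piece is contained in another, then it is a piece of the latter.

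**Lemma 3.3 (Depth Is Monotone).** *If $H$ is a piece of $G$, then $d(H)\le d(G)$.*

The proof is in Appendix A.1. All graphs whose depths we compare in Section 5 are pieces of the input graph, and we use the lemma without further mention.

**Lemma 3.4 (Deep Components Can Be Chosen Attached).** *Let $D$ be connected with at least one edge, and let $z$ be a variable of $D$. There are a polarity $\delta$ and a component $E$ of $D[z_\delta]$ such that $d(E)\ge d(D)-1$ and some clause of $E$ is adjacent to $z$ in $D$.*

*Proof.* If $d(D)=1$, take any clause containing $z$, the polarity that does not satisfy it, and its component.

Otherwise, Definition 3.1 gives a polarity $\star$ and a component $E_0$ of $D[z_\star]$ with $d(E_0)\ge d(D)-1$. Suppose that no clause of $E_0$ is adjacent to $z$. As $D$ is connected, $E_0$ is adjacent to a clause $c$ satisfied by $z\mapsto\star$. Under the opposite polarity both $E_0$ and $c$ survive, and we take the component containing them. ∎

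## 4 Proof Sketch

Call a variable $y$ *essential* if $d(G^y)<d(G)$. In a minimal formula of depth greater than $k$ every variable is essential, so we want to count essential variables.

We fix an optimal backdoor and look for parts of it that can be replaced. If a part is attached to one or two variables, then an equally deep sibling with the same attachments can take over its role. For treedepth, this idea underlies the *cores* of Chen et al. [1]. They keep $k^{O(1)}$ children of each node, which leads to the bound $k^{O(k)}$.

We save in two places. First, we follow a single path of the incidence graph down the backdoor. At each level, an attachment of this path either stays the same or becomes the variable just queried, so it is described by one bit. Second, a sibling fails as a replacement only if it contains one of at most $k+1$ given variables. The failing siblings at all levels are disjoint, so there are at most $k+1$ of them in total. Thus $O(k)$ bits describe an essential variable. Lemma 3.4 lets us choose the polarities so that the path we follow is never deleted.

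The algorithm finds a minimal obstruction for depth $k-1$ and branches on its variables. If all branches fail, it joins their obstructions into one for depth $k$, in the manner of [4, 5]. Repeating this would lead to doubly exponential size. We therefore minimize the obstruction by brute force at every level, which keeps the branching degree at $2^{O(k)}$.

## 5 Exact Strong Recursive Backdoor Detection to $\mathscr C_0$ Is FPT

### 5.1 Routes

Fix a connected graph $G$ with $d(G)=k\ge1$. Occurrences of variables in clauses always refer to $G$.

We represent an optimal SRB by a rooted tree. Each node $t$ carries an assignment $\tau_t$, a component $H_t$ of $G[\tau_t]$ with at least one edge, and a variable $x_t$ attaining the minimum in Definition 3.1 for $H_t$. The root carries the empty assignment and $G$, and we call its variable $x^*$. For each polarity $\star$ and each component of $H_t[x_t\mapsto\star]$ with an edge, $t$ has a child carrying that component and the assignment $\tau_t\cup\{x_t\mapsto\star\}$. Every branch has at most $k$ nodes.

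Two nodes are *siblings* if they have the same parent and the same polarity. Their graphs are then disjoint. We order each set of siblings by non-increasing $d(H_t)$, breaking ties arbitrarily. A node $t$ *touches* a variable if that variable occurs in a clause of $H_t$. Such a variable lies in $H_t$ or in $\mathrm{var}(\tau_t)$.

**Lemma 5.1 (Avoided Nodes Survive).** *Suppose that $\sigma$ agrees with $\tau_t$, that $y\notin\mathrm{var}(\tau_t)$, and that $H_t$ contains no variable of $\mathrm{var}(\sigma)\cup\{y\}$. Then $H_t$ lies in a component of $G^y[\sigma]$. This component contains every variable outside $\mathrm{var}(\sigma)$ that $t$ touches.*

*Proof.* No clause of $H_t$ contains $y$. Each literal of such a clause is unassigned by $\sigma$ or false under $\tau_t$, so it is not true under $\sigma$. Thus the connected graph $H_t$ survives, as do its edges to unassigned variables. ∎

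**Definition 5.2 (Routes and Rivals).** Let $a,b$ be variables. An *$(a,b)$-route* is a sequence $(t_i,u_i,v_i)_{0\le i\le m}$, where $t_0$ is the root, $(u_0,v_0)=(a,b)$, and for $i\ge1$:

1. $t_i$ is a child of $t_{i-1}$;
2. $u_i\in\{u_{i-1},x_{t_{i-1}}\}$ and $v_i\in\{v_{i-1},x_{t_{i-1}}\}$;
3. $t_i$ touches both *labels* $u_i$ and $v_i$.

The *rivals* in step $i$ are the siblings that precede $t_i$ and touch both $u_i$ and $v_i$. A set $X$ of variables *blocks* the route if the graph of every rival contains a variable of $X$. We write $R(a,b)$ for the set of all $x_t$ such that some $(a,b)$-route ending in $t$ is blocked by a set of at most $k+1$ variables.

A set that blocks a route also blocks its prefixes. So for a route as in the last sentence, $\mathrm{var}(\tau_t)\subseteq R(a,b)$ as well.

**Lemma 5.3 ($R$ Is Small).** *For all $a,b$ we have $|R(a,b)|\le 32^k$.*

*Proof.* The graphs of the rivals in step $i$ are disjoint from each other and from $H_{t_i}$, which contains the graphs of all later rivals. A route blocked by at most $k+1$ variables therefore has at most $k+1$ rivals in total.

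Given the earlier steps, a step is determined by its polarity, two bits for its labels, and its number of rivals. So the number of these routes is at most

$$
\sum_{m=0}^{k-1}8^m\binom{m+k+1}{m}\le 2^{k+1}\sum_{m=0}^{k-1}16^m\le32^k.\qquad∎
$$

**Proposition 5.4 (Connections Survive).** *Let $|\sigma|\le k$, and let $a,b,y\notin\mathrm{var}(\sigma)$ be variables with $y\notin R(a,b)\cup\{a,b\}$. If $a$ and $b$ are connected in $G[\sigma]$, then they are connected in $G^y[\sigma]$.*

*Proof.* Let $C$ be the component of $a$ in $G^y[\sigma]$, and suppose that $b\notin C$. We construct arbitrarily long routes, which is impossible. We maintain an $(a,b)$-route ending in $(t,u,v)$ and a path $Q$ such that:

- the route is blocked by $\mathrm{var}(\sigma)$, and $\tau_t$ agrees with $\sigma$;
- $u$ and $v$ are variables of $G^y[\sigma]$ with $u\in C$ and $v\notin C$;
- $Q$ lies in both $H_t$ and $G[\sigma]$, and leads from a clause containing $u$ to a clause containing $v$.

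Paths may consist of a single clause. At the root, $Q$ exists by assumption. The first condition implies that $y\notin\mathrm{var}(\tau_t)\cup\{x_t\}$. We choose a polarity $\star$ for $x_t$ as follows.

*Case 1:* $x_t\in\mathrm{var}(\sigma)$. Take $\star=\sigma(x_t)$.

*Case 2:* $x_t\notin\mathrm{var}(\sigma)$ and $x_t$ occurs in no clause of $Q$. Take either polarity.

*Case 3:* $x_t\notin\mathrm{var}(\sigma)$ and $x_t$ occurs in a clause of $Q$. If $x_t\in C$, discard the part of $Q$ before the last such clause and set $u:=x_t$. Otherwise, discard the part after the first such clause and set $v:=x_t$. Now exactly one clause of $Q$ contains $x_t$. Take the polarity that does not satisfy it.

In each case $x_t$ is not a vertex of $Q$, and $Q$ lies in one component of $H_t[x_t\mapsto\star]$. Since $u\in C$ and $v\notin C$, some clause of $Q$ contains $y$. So this component contains $y$ and has an edge. It belongs to a child $t'$ that touches $u$ and $v$, and we append $(t',u,v)$ to the route.

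The graph of a new rival does not contain $y$, because $y\in H_{t'}$. If it also avoided $\mathrm{var}(\sigma)$, then Lemma 5.1 would connect $u$ and $v$ in $G^y[\sigma]$. Hence $\mathrm{var}(\sigma)$ blocks the longer route, and all conditions are maintained. ∎

### 5.2 Obstructions

We now define the set that will contain all essential variables:

$$
Z:=R(x^*,x^*),\qquad Y:=\bigcup_{a,b\in Z}R(a,b).
$$

We have $x^*\in Z\subseteq Y$, and $|Y|\le 2^{15k}$ by Lemma 5.3. Fix a variable $y\notin Y$. A pair $(\sigma,t)$ is *anchored* if:

- $\sigma$ agrees with $\tau_t$ and assigns neither $y$ nor $x_t$;
- the component of $x_t$ in $G[\sigma]$ is contained in $H_t$;
- some $(x^*,x^*)$-route ending in $t$ is blocked by $\mathrm{var}(\sigma)\cup\{y\}$.

**Proposition 5.5 (Depth Survives).** *Let $(\sigma,t)$ be anchored and let $0\le r\le k-|\sigma|$. Let $D$ and $D'$ be the components of $x_t$ in $G[\sigma]$ and $G^y[\sigma]$, respectively. If $d(D)\ge r$, then $d(D')\ge r$.*

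*Proof.* We have $x_t\in Z$, so $x_t\ne y$ and $D'$ is defined. By Proposition 5.4,

$$
\text{every variable of }Z\text{ that lies in }D\text{ also lies in }D'.\tag{2}
$$

We use induction on $r$.

*Base Case:* For $r=0$ there is nothing to prove.

*Induction Step:* Let $r\ge1$, and let $z$ be any variable of $D'$. We will find a polarity $\delta$ and a nonempty piece of $D'[z_\delta]$ of depth at least $r-1$. This shows that $D'$ has more than one vertex, hence an edge, and Definition 3.1 then gives $d(D')\ge r$.

Apply Lemma 3.4 to $D$ and $z$. We get $\delta$, a component $E$ of $D[z_\delta]$ with $d(E)\ge r-1$, and a clause $c_0$ of $E$ containing $z$. Put $\sigma':=\sigma\cup\{z\mapsto\delta\}$ and $X:=\mathrm{var}(\sigma')\cup\{y\}$. Then $|X|\le k+1$, and $E$ is a component of $G[\sigma']$.

If $E$ has no edge, then it consists of $c_0$ alone, and $\sigma'$ assigns all variables of $c_0$. So $c_0$ does not contain $y$, and $E$ is the required piece.

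Assume from now on that $E$ has an edge. We descend from $t$, maintaining a node $s$, a variable $u$ and a path $Q$ such that:

- $u\in Z$ lies in $D$, and $Q$ is a path in $D$ from $c_0$ to a clause containing $u$;
- $E$ and $Q$ lie in $H_s$, and $\tau_s$ agrees with $\sigma'$;
- $s$ is the end of an $(x^*,x^*)$-route blocked by $X$, whose last two labels both equal $u$ unless $s=t$.

Initially $s=t$ and $u=x_t$. The path $Q$ exists because $D$ is connected. The assignment $\tau_t$ agrees with $\sigma'$ because $z$ lies in $D\subseteq H_t$.

*Case 1:* $x_s\in E$. Then $(\sigma',s)$ is anchored. By induction, the component of $x_s$ in $G^y[\sigma']$ has depth at least $r-1$. Since $x_s\in Z$, it follows from (2) that this is a component of $D'[z_\delta]$, and we are done.

*Case 2:* $x_s\notin E$. We choose a polarity $\star$ by the first applicable rule:

1. If $x_s\in\mathrm{var}(\sigma)$, take $\star=\sigma(x_s)$.
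2. If $x_s$ occurs in no clause of $Q$, take either polarity.
3. Otherwise, discard the part of $Q$ after the first clause containing $x_s$, take the polarity that does not satisfy this clause, and set $u:=x_s$.

For $s=t$ the third rule applies. For $x_s=z$ it applies with the clause $c_0$, and gives $\star=\delta$. So $x_s\mapsto\star$ always agrees with $\sigma'$.

The path $Q$ survives this assignment. So does $E$, because $x_s$ is either assigned by $\sigma'$ or occurs in no clause of $E$. As $E\cup Q$ is connected and has an edge, it lies in the graph of a child $s'$. This child touches $u$, and $d(H_{s'})\ge d(E)\ge r-1$. We append $(s',u,u)$ to the route.

Suppose that the graph of a new rival $s''$ avoids $X$. We have $\mathrm{var}(\tau_{s''})\subseteq Z$, so $y\notin\mathrm{var}(\tau_{s''})$. By Lemma 5.1 for $\sigma$, the graph $H_{s''}$ lies in the component of $u$ in $G^y[\sigma]$, which is $D'$ by (2). By Lemma 5.1 for $\sigma'$, it lies in $D'[z_\delta]$. Since $s''$ precedes $s'$, we have $d(H_{s''})\ge d(H_{s'})\ge r-1$, and we are done.

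If there is no such rival, then $X$ blocks the longer route and we continue with $s'$. The tree is finite, so the required piece is eventually found. ∎

**Theorem 5.6 (Few Variables Are Essential).** *A connected incidence graph $G$ with $d(G)=k\ge1$ has at most $2^{15k}$ variables $y$ with $d(G^y)<k$.*

*Proof.* For $y\notin Y$, apply Proposition 5.5 to the empty assignment, the root and $r=k$. This gives $d(G^y)\ge k$. ∎

In an arbitrary incidence graph $G$, a *$k$-obstruction* is a set $W$ of clauses with $d(G\langle W\rangle)>k$. It is *minimal* if no proper subset is a $k$-obstruction.

**Corollary 5.7 (Obstructions Are Small).** *If $W$ is a minimal $k$-obstruction, then $G\langle W\rangle$ is connected. Moreover, $W$ is a single clause or has at most $2^{30k}$ variables.*

*Proof.* By minimality, $G\langle W\rangle$ is connected and all its variables are essential. Let $|W|\ge2$ and $c\in W$. Then $c$ has width at most $k$, by minimality and Lemma 3.2. Up to isolated vertices, assigning all variables of $c$ leaves a piece of $G\langle W\setminus\{c\}\rangle$. Hence $d(G\langle W\rangle)\le 2k$ by (1), and Theorem 5.6 applies. ∎

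**Corollary 5.8 (Treedepth Obstructions Are Small).** *If a graph $F$ has treedepth greater than $k$, and all its proper induced subgraphs have treedepth at most $k$, then $F$ has at most $2^{15(k+1)}$ vertices.*

*Proof.* Say that a formula *represents* a graph if its variables are the vertices and it consists of one positive clause $\{u,v\}$ for each edge, at least one positive clause $\{v\}$ for each vertex, and any number of empty clauses. If $G$ represents $F$, then $G[v_+]$, $G[v_-]$ and $G^v$ all represent $F-v$. So Definition 3.1 becomes the recursive definition of treedepth, and $d(G)=\mathrm{td}(F)$.

The given graph $F$ is connected and has treedepth $k+1$, and all variables of a representing formula are essential. The claim follows from Theorem 5.6. ∎

The path on $2^k$ vertices satisfies the assumptions of Corollary 5.8. The last three bounds are therefore tight up to the constant in the exponent.

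### 5.3 Algorithms

**Theorem 5.9.** *There is a deterministic algorithm that, given an incidence graph $G$ and an integer $k\ge0$, in time $2^{O(k^2)}\cdot|G|$ returns either*

1. *an SRB of $G$ to $\mathscr C_0$ of depth at most $k$, or*
2. *a minimal $k$-obstruction, which certifies that $\mathrm{srbd}_{\mathscr C_0}(G)>k$.*

*Proof.* If a clause has width greater than $k$, return it. If $G$ is edgeless, return a leaf. This covers $k=0$. If $G$ is disconnected, treat the components separately, and return either an obstruction found in one of them or the combination of their backdoors. It remains to treat a connected graph with an edge whose clauses have width at most $k$.

*Branching:* Run the algorithm on $(G,k-1)$. If it finds a backdoor, return it. Otherwise we get a minimal $(k-1)$-obstruction $W_0$. Its variable set $X$ has size at most $2^{30k}$, by Corollary 5.7 and the bound on the width.

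Run the algorithm on $(G[x_\star],k-1)$ for all $x\in X$ and both polarities. If both calls for some $x$ return backdoors, combine them under a query to $x$ and return the result. Otherwise, for every $x\in X$ we have a minimal $(k-1)$-obstruction $W_x$ in $G[x_+]$ or $G[x_-]$.

*Joining:* Put $\lambda:=4\cdot2^k$, and run a breadth-first search in $G$ from some $x_0\in X$. If a vertex has distance $\lambda$ from $x_0$, let $W$ be the set of clauses on a shortest path to it. This path is also shortest in $G\langle W\rangle$, so $W$ is a $k$-obstruction by Lemma 3.2.

Otherwise, let $W$ consist of $W_0$, all sets $W_x$, and for each $x$ the clauses on a shortest path from $x_0$ to a clause of $W_x$. The graph $H:=G\langle W\rangle$ is connected by Corollary 5.7. Let $x$ be a variable of $H$. If $x\in X$, then $W_x$ is a $(k-1)$-obstruction in one of $H[x_+]$ and $H[x_-]$. If $x\notin X$, then $W_0$ is a $(k-1)$-obstruction in both. Hence $d(H)>k$.

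*Minimizing:* Go through the clauses of $W$ and delete each one whose deletion leaves a $k$-obstruction. We test this by evaluating Definition 3.1 exhaustively up to depth $k$. By monotonicity the result is minimal, and we return it.

*Time Complexity:* See Appendix A.2. ∎

**Corollary 5.10.** *Let $\varphi$ be a formula and $k=\mathrm{srbd}_{\mathscr C_0}(\varphi)$. In time $2^{O(k^2)}\cdot|\varphi|$ one can compute $k$, find an SRB of depth $k$, and decide whether $\varphi$ is satisfiable. The satisfying assignments can be counted with the same number of arithmetic operations.*

*Proof.* Apply Theorem 5.9 with parameters $0,1,\dots$ until it returns a backdoor, and evaluate the backdoor bottom-up as in [7, Proposition 3.3]. A leaf with $n$ variables has no satisfying assignment if it contains a clause, and $2^n$ otherwise. Counts are added at queries and multiplied over components. For satisfiability, Boolean values suffice. ∎

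## 6 Faster Detection and Detection to Horn Are Hard

Both lower bounds come from one construction. A *selection instance* consists of disjoint nonempty *classes* $U_1,\dots,U_t$ with $n$ elements in total, and $m$ tests. A *selection* picks one element $v_i$ from each $U_i$. There are two kinds of tests.

- An *exclusion test* is a pair of elements from different classes. A selection fails it if it picks both.
- An *equality test* is a function $f\colon U_i\cup U_j\to\{1,\dots,n\}$ with $i\ne j$. A selection fails it if $f(v_i)\ne f(v_j)$.

**Proposition 6.1 (Backdoors Select).** *Let $\mathscr C$ be Horn, or let $\mathscr C=\mathscr C_0$ and all tests be exclusion tests. In time $2^t(n+m)^{O(1)}$ one can compute $\varphi$ and $k$ such that $\mathrm{srbd}_{\mathscr C}(\varphi)\le k$ if and only if some selection passes all tests. For Horn, $k=O(t+\log(m+1))$. For $\mathscr C_0$, $k=O(t+\log(n+m))$.*

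A backdoor will have to separate two wide clauses with few queries. The construction forces it to query a whole selection before it learns which test is applied.

*Proof.* Put $\ell:=t+\lceil\log_2(m+1)\rceil$ and $K:=2t+\ell+3$. For Horn let $s=p=1$. For $\mathscr C_0$ let $s=0$ and $p=2\lceil\log_2(2n+2)\rceil$. Set

$$k:=2K+1+p-s.$$

*Heavy Clauses:* The elements of the classes serve as variables. Take two further disjoint sets $A,B$ of $K+1$ variables each. The *heavy clause* $c_A$ contains $A$ and $p$ variables used nowhere else, all positively. The heavy clause $c_B$ is defined in the same way.

*Networks:* A *strand* is a sequence $L_0,\dots,L_r$ of disjoint variable sets, called *layers*. It has one clause on the union of any two consecutive sets in $A,L_0,\dots,L_r,B$. Polarities are specified below. The strand *through* a list $u_1,\dots,u_q$ has the layers

$$P_0,\ \{u_1,w_1\},\ P_1,\ \dots,\ \{u_q,w_q\},\ P_q,$$

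where each $w_i$ is a new variable and each $P_i$ is a pair of new variables. A *thin* strand has a single layer, consisting of one new variable. We call all these new variables *private*. There are three kinds of *networks*.

- The basic network has a strand through each class, and a thin strand.
- The network of an exclusion test $\{v,w\}$ has a strand through each $U_i\setminus\{v,w\}$, and no thin strand.
- The network of an equality test $f$ is the basic network, with $U_i$ and $U_j$ sorted by $f$, together with one *rung* for each $r\in\{1,\dots,n\}$. In each of the two strands, take the private pair that comes after exactly the elements with $f\le r$. The rung is a clause on the union of these two pairs.

Consider the network of an equality test, and cut the two strands at the layers of $v_i$ and $v_j$. The end of rung $r$ in the strand of $U_i$ is on the side of $A$ exactly if $r<f(v_i)$, and likewise for $U_j$. Hence

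$$\text{some rung joins the two sides if and only if }f(v_i)\ne f(v_j).\tag{3}$$

*Blocks:* A *block* consists of a vector $\beta\in\{+,-\}^t$ and a copy of a network with its own private variables. In its clauses, the variables of $A\cup B$ are positive, private variables are negative, and the variables of $U_i$ have the polarity opposite to $\beta_i$. The blocks are arranged in three *worlds*.

- World 1 has a block with the basic network for each $\beta$ with an even number of entries $+$.
- World 2 has such a block for each $\beta$ with an odd number of entries $+$.
- World 3 has a block for each $\beta$ and each of the $m+1$ networks.

*Guards:* Take variables $g_1,g_2,g_3$, with indices modulo 3, and $\ell$ separate address variables for each world. The *guard* of a block in world $j$ is an assignment to $\ell+2$ variables. It sets $g_{j+1}\mapsto+$ and $g_{j+2}\mapsto-$, and gives the address variables of world $j$ values that identify the block. Add to every clause of the block the $\ell+2$ literals that are false under its guard. Thus any assignment contradicting the guard deletes all clauses of the block.

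The formula $\varphi$ consists of the heavy clauses and all blocks. The bounds on $k$ and on the construction time are immediate.

*From a Selection to a Backdoor:* Let $v_1,\dots,v_t$ pass all tests. By (1), we may query variables regardless of components. First query $v_1,\dots,v_t$, and let $\gamma$ be the vector of their values. Let $j\in\{1,2\}$ be the world whose parity differs from that of $\gamma$.

Next query $g_j$.

- If $g_j=+$, world $j+1$ is deleted. Query $g_{j+1}$. If it is $-$, only world $j+2$ remains. Otherwise only world $j$ remains, and we also query $g_{j+2}$.
- If $g_j=-$, world $j+2$ is deleted. Query $g_{j+2}$. If it is $+$, only world $j+1$ remains. Otherwise only world $j$ remains, and we also query $g_{j+1}$.

Then query the address variables of that world. At most one block survives, and its guard is fully assigned. If none survives, then $A$ and $B$ have been separated by at most $t+\ell+3\le K$ queries.

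Otherwise, let $\beta$ be the vector of the surviving block. We cut the strand of each class $U_i$ as follows.

- If $v_i$ is on the strand and $\gamma_i\ne\beta_i$, both clauses at its layer are already deleted.
- If $v_i$ is on the strand and $\gamma_i=\beta_i$, query the other variable of its layer.
- If $v_i$ is not on the strand, query both variables of $P_0$.

If there is a thin strand, also query its variable. The third case occurs only for an exclusion test, which has no thin strand, and then for at most one $i$. So these cuts take at most $t+1$ queries. In world $j$ they take at most $t$, because the network is basic and $\beta\ne\gamma$. The total is at most $t+(\ell+3)+t=K$ in world $j$, and at most $t+(\ell+2)+(t+1)=K$ in the other worlds. By (3), no component now meets both $A$ and $B$.

In each component, query its at most $K+1$ variables from $A\cup B$. The remainder of a heavy clause is then a component of depth $p-s$. All remaining block clauses are Horn, since each contains at most one class variable. For $\mathscr C_0$ there are no rungs, so every other component lies within one strand, which has at most $2n+1$ layers. Repeatedly querying a middle layer gives depth at most $p$. Altogether, the depth is at most $K+(K+1)+p-s=k$.

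*From a Backdoor to a Selection:* Suppose that every selection fails a test. Given any SRB, we choose a branch with more than $k$ queries.

We never satisfy a heavy clause, and we follow the component containing both. We stop as soon as they are separated or one of them has lost $K+1$ variables. Until then each has at least two positive literals, so the branch does not end.

As long as each query is the first variable queried from some class, we answer $+$. During this opening the heavy clauses stay connected through the guard variables of any block with $\beta=(+,\dots,+)$. After the opening we fix a block $\Gamma$.

*Case 1:* The opening queries a whole selection. Let $\Gamma$ be the block of world 3 with $\beta=(+,\dots,+)$ and the network of a test that this selection fails.

*Case 2:* A query $z$ of another kind is made while some class has no queried variable. If $z$ is a private or guard variable, choose a world in which it does not occur. This is possible because $g_j$ does not occur in world $j$, and private and address variables occur in only one world. For other $z$, choose any world. Let $\Gamma$ be a block of that world with the basic network and with $\beta_i=+$ for all classes queried so far. An unqueried class lets us adjust the parity.

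In both cases no clause of $\Gamma$ has been satisfied. Each variable has at most one polarity in $\Gamma\cup\{c_A,c_B\}$. We can therefore answer all further queries, including $z$, without satisfying any of these clauses.

When we stop, let $a\ge b$ be the numbers of variables lost by the two heavy clauses, and let $\mu$ be the number of other queries. We claim that

$$\mu+a\ge K+1.\tag{4}$$

This is clear if $a=K+1$. Otherwise the heavy clauses are separated, and both $A$ and $B$ still contain unassigned variables. All $\ell+2$ guard variables of $\Gamma$ have then been queried, since any one of them would connect $A$ and $B$. For the same reason, each strand of $\Gamma$ has a completely queried layer. Choose one such layer per strand, and let $S$ consist of the variables in these layers and the guard variables of $\Gamma$.

- In Case 1 with an exclusion test, $|S|=K-1$. Both excluded elements were queried and lie outside $S$, so $\mu\ge K+1$.
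- In Case 1 with an equality test, $|S|=K$. If $\mu=K$, then $S$ contains the selection and no other layer has lost a variable. By (3), a rung then connects the heavy clauses. So $\mu\ge K+1$.
- In Case 2, $|S|=K$. If $z$ occurs in a heavy clause, then $a\ge1$. If $z$ is a private or guard variable, then $z\notin S$. Otherwise two variables of one class were queried, and $S$ contains at most one of them.

This proves (4). We continue in the component of the heavy clause that lost $b$ variables, always answering $-$. This clause has $K+1+p-b$ positive literals, so at least $K+1+p-b-s$ further queries follow. By (4), the number of queries on the branch is at least

$$(\mu+a+b)+(K+1+p-b-s)\ge k+1.\qquad∎$$

**Theorem 6.2.** *Consider the problem of deciding whether $\mathrm{srbd}_{\mathscr C_0}(\varphi)\le k$.*

1. *Unless $\mathrm{FPT}=\mathrm W[1]$, it cannot be solved in time $2^{O(k)}\cdot|\varphi|^{O(1)}$.*
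2. *Unless the $k\times k$ Clique Hypothesis fails, it cannot be solved in time $2^{o(k^2)}\cdot|\varphi|^{O(1)}$.*

*Proof.* Multicolored Clique with $t$ colors and $n$ vertices is a selection instance with one exclusion test for each non-adjacent pair of differently colored vertices. Proposition 6.1 gives $k=O(t+\log n)$. An algorithm as in the first statement would thus solve Multicolored Clique in time $2^{O(t)}n^{O(1)}$.

For the second statement, split the rows of a $q\times q$ instance into $t=\lceil q/h\rceil$ groups of at most $h=\lceil\sqrt{q/\log q}\,\rceil$ rows. The class of a group consists of all cliques with exactly one vertex in each of its rows. We reject if a class is empty. Add an exclusion test for any two members of different classes whose union is not a clique.

Both $t$ and $\log n$ are $O(\sqrt{q\log q})$. So $k^2=O(q\log q)$, and $\varphi$ is built in time $2^{O(\sqrt{q\log q})}$. An algorithm as in the second statement would decide the instance in time $2^{o(q\log q)}$. ∎

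**Theorem 6.3.** *Deciding whether $\mathrm{srbd}_{\mathrm{Horn}}(\varphi)\le k$ is W[1]-hard when parameterized by $k$. The same holds for dual Horn.*

*Proof.* Take an instance of Multicolored Clique with color classes $V_1,\dots,V_r$, and number its vertices. Our classes are the sets $V_i$ and the sets $E_{ij}$ of edges between $V_i$ and $V_j$. We may assume that they are nonempty. For each $E_{ij}$ and each $l\in\{i,j\}$, add an equality test on $V_l\cup E_{ij}$. It maps a vertex to its number, and an edge to the number of its endpoint in $V_l$.

A selection passes all tests exactly if it consists of the vertices and edges of a multicolored clique. Proposition 6.1 gives a parameterized reduction with $k=O(r^2)$. Reversing all polarities gives the claim for dual Horn. ∎

## 7 Conclusion

Strong recursive backdoors of minimum depth to $\mathscr C_0$ can be found in time $2^{O(k^2)}\cdot|\varphi|$, and this dependence on $k$ is optimal under the $k\times k$ Clique Hypothesis. For Horn formulas, the approximation of [3] cannot be made exact unless $\mathrm{FPT}=\mathrm W[1]$.

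Two questions remain open. The first is whether SAT can be solved in time $2^{O(k)}\cdot|\varphi|^{O(1)}$ on formulas of depth $k$ to $\mathscr C_0$. By Theorem 6.2, such an algorithm would have to avoid computing an optimal backdoor, unless $\mathrm{FPT}=\mathrm W[1]$. The second is whether exact detection to 2CNF is fixed-parameter tractable. Our algorithm needs bounded diameter, while our reduction needs long strands of clauses of width greater than two inside the base class, so neither applies.

## A Omitted Proofs

### A.1 Proof of Lemma 3.3

We use induction on the number of vertices of $G$. Each component of $H$ is a piece of a component of $G$, so we may assume that both graphs are connected and have an edge. Let $x$ attain the minimum in Definition 3.1 for $G$.

*Case 1:* $x\notin H$. Some assignment $x\mapsto\star$ satisfies no clause of $H$. Then $H$ is a piece of $G[x_\star]$, and $d(H)\le d(G[x_\star])<d(G)$.

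*Case 2:* $x\in H$. For both polarities, $H[x_\star]$ is a piece of $G[x_\star]$. Hence $d(H)\le1+\max_\star d(G[x_\star])=d(G)$. ∎

### A.2 Time Complexity of Theorem 5.9

Consider a call with parameter $k\ge1$ on a connected graph. By Corollary 5.7 and the bound on the width, each of $W_0$ and $W_x$ has at most $2^{30k}$ variables in $G$. The clauses of each added path have at most $k\lambda$ variables. So before minimization, $W$ has $N=2^{O(k)}$ variables.

Let $M(k)$ be the largest number of clauses in an obstruction formed with parameter $k$. Then $M(0)=1$ and $M(k)\le(2^{30k}+1)(M(k-1)+\lambda)$, so $M(k)=2^{O(k^2)}$.

An exhaustive test tries at most $2N$ literals at each of $k$ levels, and splitting into components does not increase the total size. Minimization therefore takes time $(2N)^k\,(N+M(k))^{O(1)}=2^{O(k^2)}$.

The call makes at most $2^{30k+1}+1$ recursive calls, on graphs no larger than $G$. Each is prepared in linear time, and the breadth-first search is linear as well. Sizes add up over components, so the total running time is at most $T(k)\cdot|G|$, where $T(0)=O(1)$ and

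$$T(k)\le2^{O(k)}\cdot T(k-1)+2^{O(k^2)}.$$

This gives $T(k)=2^{O(k^2)}$. ∎
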